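\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remarknonum}{Remark}
\newtheorem*{definitionnonum}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title[Lifting Positive Ricci Curvature]{How to Lift Positive Ricci Curvature with No Condition on the Orbits}
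\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact, connected Lie group $G$ act isometrically on a closed manifold $M$, and suppose that the Ricci curvature of $M/G$ is non-negative and somewhere positive. We prove that $M$ has a $G$--invariant metric of positive Ricci curvature if and only if $\pi_1(M)$ is finite. This answers a question of Searle and Wilhelm. Almost non-negative sectional curvature can be lifted at the same time.
\end{abstract}

\maketitle

\section*{Introduction}

Searle and Wilhelm proved that a closed Riemannian $G$--manifold $M$, with $G$ compact and connected, has an invariant metric of positive Ricci curvature if two conditions hold: the space of principal orbits, $M^{\reg}/G$, has Ricci curvature $\geq 1$, and the principal orbits have finite fundamental group \cite[Theorem A]{SW}. The second condition excludes every non-trivial torus action, whereas Myers' Theorem only demands that $\pi_1(M)$ be finite. In the remark that closes their introduction, they raise the question of whether finiteness of $\pi_1(M)$ is enough. We show that it is, and we weaken the curvature hypothesis as well.

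\begin{theoremlet}\label{main}
Let $G$ be a compact, connected Lie group of isometries of a closed, connected Riemannian manifold $(M,g)$, with $\dim M/G\geq 2$. Assume that the Ricci tensor of $M^{\reg}/G$ is non-negative everywhere and positive definite at some point. Then $M$ has a $G$--invariant metric of positive Ricci curvature if and only if $\pi_1(M)$ is finite.
\end{theoremlet}

\begin{remarknonum}
Positivity at a point cannot be omitted. A circle bundle with primitive Euler class over a Ricci flat $K3$ surface is simply connected. It has no invariant metric of positive scalar curvature, since by \cite{BB2} the base would then admit positive scalar curvature too.
\end{remarknonum}

Theorem \ref{main} follows from a statement that allows any fundamental group and also controls sectional curvature.

\begin{theoremlet}\label{general}
Let $(M,g)$ and $G$ be as in Theorem \ref{main}, and let $k\geq 0$ satisfy $\sec(M^{\reg}/G)\geq -k$. For every $\delta>0$ there is a $G$--invariant metric $g'$ on $M$ such that
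\begin{enumerate}
\item $\Ric_{g'}\geq 0$, and the kernel of $\Ric_{g'}$ is a parallel distribution of rank $b_1(M)$;
\item $\sec_{g'}\geq -k-\delta$;
\item the Gromov--Hausdorff distance from $(M,g')$ to $(M,g)/G$ is at most $\delta$.
\end{enumerate}
\end{theoremlet}

As a consequence, the condition on the orbits can also be removed from \cite[Theorem C]{SW}.

\begin{theoremlet}\label{both}
Let $\pi_1(M)$ be finite, and let $\{g_\alpha\}_{\alpha=1}^\infty$ be metrics that satisfy the hypotheses of Theorem \ref{main} for a fixed $G$--action. Assume that the quotients $(M,g_\alpha)/G$ have uniformly bounded diameter and curvature $\geq -1/\alpha$. Then $M$ has $G$--invariant metrics $g'_\alpha$ of uniformly bounded diameter with $\Ric_{g'_\alpha}>0$ and $\sec_{g'_\alpha}\geq -1/\alpha$.
\end{theoremlet}

We now recall the earlier results closest to these. For free actions over a Ricci positive base, Theorem \ref{main} is due to Nash when $\pi_1(G)$ is finite \cite{N}, and to Gilkey, Park and Tuschmann in general \cite{GPT}; see also B\'erard-Bergery \cite{BB1}. When $\dim M/G\leq 1$, the conclusion of Theorem \ref{main} holds with no curvature hypothesis, by work of Berestovskii \cite{Ber} and of Grove and Ziller \cite{GZ}. Schwachh\"ofer and Tuschmann combined positive Ricci and almost non-negative curvature on biquotients and cohomogeneity one manifolds with finite fundamental group \cite{ST}. Cavenaghi, e Silva and Speran\c{c}a studied when Cheeger deformations alone prove the theorem of Searle and Wilhelm, under the same condition on the orbits \cite{CSS}. To our knowledge, Theorem \ref{main} is new even for circle actions with fixed points and $\Ric(M^{\reg}/G)\geq 1$.

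The proof lifts the curvature in stages. We first pass from $M/G$ to $M/T$, where $T$ is the identity component of the center of $G$, and then we lower the dimension of $T$ by one at a time. Near the singular orbits, each stage follows the scheme of \cite{SW}: a conformal change and then a Cheeger deformation. Our conformal factor is different. It comes from the trace norm of the infinitesimal action and needs no induction over strata.

The main difficulty is that a circle fiber has no curvature of its own. For bundles, the remedy of \cite{BB1} and \cite{GPT} is to choose a connection with harmonic curvature and to adjust the length of the fibers by solving a Poisson equation. Near a singular orbit such choices need not define a smooth metric, so we allow only changes that are supported away from the singular orbits. We show that suitable changes exist once a certain function $\Sigma$ on the orbit space has positive integral. For a generic circle, $\Sigma$ is comparable to $r^{-4}$ near the singular orbits, where $r$ is the distance to them. If $r^{-4}$ is not integrable, the integral of $\Sigma$ is $+\infty$. If $r^{-4}$ is integrable, the singular set is small enough that compactly supported changes make the curvature form almost harmonic.

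Section \ref{notation} sets up notation. Sections \ref{conformal} and \ref{cheeger} treat the conformal change and the Cheeger deformation. Section \ref{singular} contains the estimates for torus actions near the singular orbits, and Section \ref{analysis} uses them to choose the connection and the fiber length. Theorems \ref{main}, \ref{general} and \ref{both} are proved in Section \ref{lifting}, and Section \ref{examples} describes actions to which they apply.

\section{Notation and Background}\label{notation}

Throughout, $M$ is a closed, connected $n$--manifold, the compact, connected group $G$ acts effectively, and every metric on $M$ is $G$--invariant. We fix a bi-invariant metric $g_{\mathrm{bi}}=\langle\cdot,\cdot\rangle$ on $G$. The action field of $\xi\in\mathfrak g$ is $\xi_M$, and $\curv(v,w)=R(v,w,w,v)$. On functions, $\Delta=\tr\Hess$. The letters $c$ and $C$ stand for positive constants that may change from line to line. For the basic facts on compact group actions, see \cite{Bred} and \cite{Grov}.

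Let $L$ be either $G$ or a torus in the center of $G$. For $x\in M$ define
\[
K_x:\fl\longrightarrow T_xM,\qquad K_x\xi=\xi_M(x),\qquad h_x=K_x^*K_x,\qquad \HH_x=\ker K_x^*.
\]
Thus $\HH_x$ is the normal space of the $L$--orbit, and $\ker K_x$ is the isotropy algebra $\fl_x$. An element $\zeta\in\fl_x$ acts on $\HH_x$ by $v\mapsto\nabla_v\zeta_M$.

Let $M_L$ be the open, dense set of points whose $L$--orbits have maximal dimension, and let $S_L=M\setminus M_L$. Both sets are $G$--invariant. In contrast with \cite{SW}, exceptional orbits do not count as singular here. By the Slice Theorem, $\fl_x$ acts trivially on $\HH_x$ for $x\in M_L$, and
\[
X_L=M_L/L
\]
is a connected Riemannian orbifold. If $\zeta\in\fl_x$ is central and $x\in M_L$, then $\zeta_M$ vanishes near $x$, so $\zeta=0$. Hence central subtori of $L$ act locally freely on $M_L$.

All local computations on $X_L$ take place in orbifold charts. We identify its tangent spaces with the spaces $\HH_x$, and its differential forms with the basic forms on $M_L$. The Hessian on $X_L$ of an invariant function is the restriction to $\HH$ of its Hessian on $M$. By continuity, a weak curvature inequality holds on $X_L$ if it holds on a dense subset. The principal part of $M/L$ is dense and convex, so the Riemannian metric of $X_L$ determines the distance on $M/L$.

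For $e\in\HH_x$, $v\in T_xM$ and $\eps\geq 0$, put
\[
z_\eps(e,v)=3\sup_{\xi}\frac{g(\nabla_e\xi_M,v)^2}{|\xi_M(x)|^2+\eps^2|\xi|^2}.
\]
The supremum is over those $\xi\in\fl$ for which the denominator is non-zero, and it is $0$ if there are none. This is the O'Neill term in M\"uter's formula for Cheeger deformations \cite{Mut}; compare \cite{CSS}. For $\eps>0$ the function $z_\eps$ is continuous. As $\eps\downarrow0$ it increases to a limit in $[z_0,\infty]$. O'Neill's formula \cite{ON} reads
\begin{equation}\label{oneill}
\curv_{X_L}(v,w)=\curv(v,w)+z_0(v,w)\qquad (x\in M_L,\ v,w\in\HH_x).
\end{equation}
In particular, $k(g,L)=\max\{0,-\inf\sec_{X_L}\}$ is finite.

\begin{definitionnonum}
The pair $(g,L)$ is \emph{positive} if $\dim X_L\geq2$ and $\Ric_{X_L}\geq c$ for some constant $c>0$. The pair $(g',L')$ is a \emph{$\delta$--approximation} of $(g,L)$ if
\[
k(g',L')\leq k(g,L)+\delta\quad\text{and}\quad d_{GH}\big((M,g')/L',(M,g)/L\big)\leq\delta .
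\]
\end{definitionnonum}

\section{Conformal Change}\label{conformal}

This section contains two conformal deformations. The first is an orbit space version of a theorem of Ehrlich \cite{Ehr}. An equivariant version for the Ricci tensor of $M$ itself is given in \cite[Appendix A]{MRS}.

\begin{theorem}\label{spread}
Under the hypotheses of Theorem \ref{main}, the pair $(g,G)$ has a positive $\delta$--approximation $(\tilde g,G)$ for every $\delta>0$.
\end{theorem}

The second takes the place of the conformal change in \cite[Section 2]{SW}. We write $m=\dim X_L$.

\begin{theorem}\label{prepare}
Let $(g,L)$ be positive, let $\delta>0$, and put $k'=k(g,L)+\delta$. There are a metric $\tilde g$ conformal to $g$, an open $G$--invariant neighborhood $\Omega$ of $S_L$, and an $\eps_0>0$ for which the following hold. All quantities in Parts 2 and 3 refer to $\tilde g$.
\begin{enumerate}
\item $(\tilde g,L)$ is a positive $\delta$--approximation of $(g,L)$.
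\item Let $x\in\Omega\cap M_L$, let $e_1,\dots,e_m$ be an orthonormal basis of $\HH_x$, and let $w_1,\dots,w_d\in T_xM$ have length at most $1$, where $0\leq d\leq n$. Then
\[
\sum_i\curv(v,e_i)+\sum_j\curv(v,w_j)\geq|v|^2\qquad\text{for all }v\in T_xM .
\]
\item For all $p\in M$ and all orthonormal $v,w\in\HH_p$,
\[
\curv(v,w)+z_{\eps_0}(v,w)>-k'.
\]
\end{enumerate}
\end{theorem}

In both cases $\tilde g=e^{-2\eta\psi}g$ for an invariant function $\psi$ and a small $\eta>0$. For a symmetric bilinear form $B$, set
\[
B[v,w]=B(v,v)|w|^2+B(w,w)|v|^2-2B(v,w)g(v,w).
\]
This is $|v\wedge w|^2$ times the trace of $B$ on $\mathrm{span}\{v,w\}$, so it is monotone in $B$. For $g$--orthonormal $v,w$ we have, by \cite[1.159]{Bes},
\begin{equation}\label{confsec}
e^{-2\eta\psi}\,\widetilde{\sec}(v,w)=\sec(v,w)+\eta\Hess\psi[v,w]+\eta^2\big(d\psi(v)^2+d\psi(w)^2-|d\psi|^2\big).
\end{equation}

\subsection{The Conformal Factor}

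\begin{keylemma}\label{key}
Let $m\geq2$. There are constants $C_0,c_0>0$ and, for each integer $J\geq1$, a smooth $G$--invariant function $\Psi_J$ and a smooth symmetric form $B_J$ on $M$ such that the following hold.
\begin{enumerate}
\item $|\Psi_J|\leq C_0$, $|d\Psi_J|\leq C_0$, $\Hess\Psi_J\geq B_J-C_0g$, and $0\leq B_J\leq B_{J+1}$.
\item If $p\in M$, $v\in\HH_p$, and $\zeta\in\fl_p$ is a unit vector, then $B_J(v,v)\geq 2^J|\nabla_v\zeta_M|^2$.
\item $S_L$ has an open $G$--invariant neighborhood $\Omega_J$ such that
\[
\sum_iB_J[v,e_i]\geq c_02^J|v|^2
\]
for $x\in\Omega_J\cap M_L$, $v\in T_xM$, and any orthonormal basis $\{e_i\}$ of $\HH_x$.
\end{enumerate}
\end{keylemma}

\begin{proof}
For $s\in(0,1]$ let
\[
\psi_s=\tr\,(h+s^2)^{1/2}.
\]
This function is smooth and $G$--invariant. Its value at $p$ is the trace norm $\|A\|_1$, that is, the sum of the singular values, of the injective map
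\[
A=(K_p,s\,\mathrm{id}):\fl\longrightarrow T_pM\oplus\fl .
\]
Trivialize $TM$ by parallel transport along $t\mapsto\exp_p(tv)$. The corresponding map at time $t$ is $A+tA'+O(t^2|v|^2)$, where $A'=(\nabla_vK,0)$ and the error is uniform in $p$ and $s$. By the triangle inequality there is a $C_0$, independent of $s$, such that $|\psi_s|,|d\psi_s|\leq C_0$ and such that $b_s=\Hess\psi_s+C_0g$ satisfies
\begin{equation}\label{convex}
b_s(v,v)\geq\frac{d^2}{dt^2}\Big|_{t=0}\|A+tA'\|_1\geq0 .
\end{equation}

Let $v$ and $\zeta$ be as in Part 2, and put $w=\nabla_v\zeta_M\in\HH_p$. Extend $\xi_1=\zeta$ to an orthonormal eigenbasis $\{\xi_a\}$ of $h_p$. The vectors $f_a=A\xi_a/|A\xi_a|$ are orthonormal, and $(A+tA')\zeta=(tw,s\zeta)$ is perpendicular to $f_a$ for $a\geq2$. The trace norm of a map $E$ is the maximum of $\sum_a\langle E\xi_a,u_a\rangle$ over orthonormal families $\{u_a\}$. Therefore
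\[
\|A+tA'\|_1\geq\sqrt{s^2+t^2|w|^2}+\sum_{a\geq2}\langle(A+tA')\xi_a,f_a\rangle ,
\]
with equality at $t=0$. The last sum is affine in $t$, so \eqref{convex} gives $b_s(v,v)\geq|w|^2/s$. Parts 1 and 2 now hold for
\[
\Psi_J=\sum_{j=1}^J2^{-j}\psi_{4^{-j}},\qquad B_J=\sum_{j=1}^J2^{-j}b_{4^{-j}} .
\]

For Part 3 we may assume that $S_L\neq\emptyset$. Let $\gamma:[0,r]\to M$ be a shortest unit speed geodesic from $S_L$ to $x$, and let $p=\gamma(0)$. The orbit of $p$ and the fixed point set of the identity component $L_p^0$ both lie in $S_L$, so $\gamma'(0)$ is perpendicular to both. Thus $\gamma$ is normal to all orbits that it meets, and $\gamma'(0)$ lies in a sum of non-trivial irreducible representations of $L_p^0$. On such a sum the Casimir operator is bounded below by the first positive Laplace eigenvalue of $(L_p^0,g_{\mathrm{bi}})$. There are only finitely many conjugacy classes of isotropy groups. Hence some unit $\zeta\in\fl_p$ has $|\nabla_{\gamma'(0)}\zeta_M|^2\geq4c_0$, with $c_0>0$ independent of $\gamma$.

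By Part 2 and the uniform continuity of $B_J$, there is an $r_J>0$ such that $e=\gamma'(r)\in\HH_x$ satisfies $B_J(e,e)\geq 2c_02^J$ whenever $r<r_J$. Let $\Omega_J$ be the open $r_J$--neighborhood of $S_L$.

Put $\beta=B_J(e,\cdot)/B_J(e,e)^{1/2}$, so that $B_J\geq\beta\otimes\beta$. The sum in Part 3 is independent of the basis. We may therefore assume that $\beta(e_2)=0$ and that $b=\beta(e_1)$ satisfies $b^2\geq B_J(e,e)$. Since $(\beta\otimes\beta)[v,w]=|\beta(v)w-\beta(w)v|^2$,
\[
\sum_iB_J[v,e_i]\geq|\beta(v)e_1-bv|^2+\beta(v)^2\geq\tfrac12b^2|v|^2\geq c_02^J|v|^2.\qedhere
\]
\end{proof}

\subsection{Spreading Positive Curvature Over the Orbit Space}

\begin{proof}[Proof of Theorem \ref{spread}]
Take $L=G$ and $X=X_G$. For a function $\psi$ on $X$ put
\[
\LL\psi=(m-2)\Hess\psi+(\Delta\psi)g_X,\quad\text{so that}\quad\LL\psi(v,v)=\sum_i\Hess\psi[v,e_i].
\]
If $\psi$ comes from a smooth function on $M$, then $\LL\psi$ is bounded, and the Ricci tensor of $e^{-2\eta\psi}g_X$ is $\Ric_X+\eta\LL\psi+O(\eta^2)$, uniformly on $X$. Fix a non-empty open set $U\subset X$ on which $\Ric_X$ has a positive lower bound. It suffices to find such a $\psi$ with $\LL\psi\geq g_X$ on $X\setminus U$. Indeed, for small $\eta$ the pair $(e^{-2\eta\psi}g,G)$ is then positive, and it is a $\delta$--approximation by \eqref{confsec} applied to $X$.

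Let $\mathcal F$ be the convex cone of all $\varphi\in C_c^\infty(X)$ with $\LL\varphi\geq0$ on $X\setminus U$. Consider the open set
\[
W=U\cup\bigcup_{\varphi\in\mathcal F}\{\LL\varphi>0\}.
\]
Taking finite sums, we see that
\begin{itemize}
\item[$(*)$] for each compact $D\subset W$ and each $C$, some $\varphi\in\mathcal F$ has $\LL\varphi\geq Cg_X$ on $D\setminus U$.
\end{itemize}

We claim that $W$ is closed. Let $y\in\overline W$. In an orbifold chart at $y$, choose a small geodesic ball $B(o,R)$ that contains a lift of $y$ and whose center projects into $W$. Choose $\rho\in(0,R)$ so that the image $D$ of $\overline{B(o,\rho)}$ lies in $W$. Put $t=R^2-\dist(o,\cdot)^2$, and let $\beta=e^{-\Lambda/t}$ on $B(o,R)$ and $\beta=0$ elsewhere. On the ball,
\[
\Hess\beta=\beta\big((\Lambda^2t^{-4}-2\Lambda t^{-3})\,dt\otimes dt+\Lambda t^{-2}\Hess t\big).
\]
On $B(o,R)\setminus B(o,\rho)$ we have $|dt|\geq2\rho$, so $\LL\beta>0$ there if $\Lambda$ is large. Summing $\beta$ over the local group gives $\bar\beta\in C_c^\infty(X)$ with $\LL\bar\beta\geq0$ off $D$, and with $\LL\bar\beta>0$ at $y$ unless $y\in D$. By $(*)$ there is a $\varphi\in\mathcal F$ with $\bar\beta+\varphi\in\mathcal F$. Either $y\in D\cup U$ or $\LL(\bar\beta+\varphi)>0$ at $y$. In both cases $y\in W$, which proves the claim. As $X$ is connected, $W=X$.

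By the Key Lemma, $\LL\Psi_J\geq g_X$ outside a compact subset of $X$ if $J$ is large. By $(*)$, we obtain $\psi$ by adding an element of $\mathcal F$ to $\Psi_J$.
\end{proof}

\subsection{Conformal Change Near the Singular Orbits}

Part 2 of the Key Lemma says nothing about vectors that are fixed by $\fl_p$. For these we use the curvature of the quotient.

\begin{lemma}\label{fixed}
If $v,w\in\HH_p$ are orthonormal and are annihilated by $\fl_p$, then
\[
\curv(v,w)+z_0(v,w)\geq-k(g,L).
\]
\end{lemma}

\begin{proof}
The linear function $g(v,\cdot)$ on $\HH_p$ is $L_p^0$--invariant. By the Slice Theorem it extends to a function near $p$ that is annihilated by all action fields of $L$. The gradient $V$ of this function is normal to the orbits, commutes with the action fields, and equals $v$ at $p$. Extend $w$ to $W$ in the same way. The field $[V,W]$ also commutes with the action fields. So the $\HH_p$--component of $[V,W](p)$ is annihilated by $\fl_p$, and it too has such an extension $Z$.

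On $M_L$, the fields $[V,W]$ and $[V,W]-Z$ have the same component along the orbits. O'Neill's formula therefore gives
\[
-k(g,L)|V\wedge W|^2\leq\curv(V,W)+\tfrac34\big|[V,W]-Z\big|^2 .
\]
By continuity this also holds at $p$. There $[V,W]-Z$ is tangent to the orbit, and its inner product with $\xi_M$ is $-2g(\nabla_v\xi_M,w)$. So the last term equals $z_0(v,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prepare}]
Let $k=k(g,L)$ and $\tilde g=e^{-2\eta\Psi_J}g$, with $\eta\leq1$. By \eqref{confsec} and the Key Lemma, for $g$--orthonormal $v,w$,
\begin{equation}\label{confest}
\widetilde{\sec}(v,w)\geq e^{2\eta\Psi_J}\big(\sec(v,w)+\eta B_J[v,w]-C_1\eta\big),
\end{equation}
where $C_1$ is independent of $\eta$ and $J$. The same inequality holds on $X_L$. Since $B_J\geq0$ and $|\Psi_J|\leq C_0$, we can fix $\eta$ so small that Part 1 holds for all $J$, and so that
\begin{equation}\label{eta}
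e^{2\eta C_0}\big(k+(C_1+1)\eta\big)<k'.
\end{equation}

By \eqref{confest}, $\widetilde{\sec}$ has a lower bound independent of $J$. Combining \eqref{confest} with Part 3 of the Key Lemma, we see that on $\Omega_J\cap M_L$ the left side of the inequality in Part 2 is at least $(c2^J-C)|v|^2_{\tilde g}$, with $c$ and $C$ independent of $J$. So Part 2 holds for large $J$, with $\Omega=\Omega_J$.

The $g$--orthonormal pairs $v,w\in\HH_p$, with $p$ ranging over $M$, form a compact set. On it the continuous functions
\[
D_J=\curv(v,w)+z_{1/J}(v,w)+\eta B_J[v,w],
\]
computed with $g$, increase with $J$. If $\fl_p$ annihilates $v$ and $w$, their limit is at least $-k$ by Lemma \ref{fixed}. Otherwise it is $+\infty$, by Part 2 of the Key Lemma. By compactness, $D_J>-k-\eta$ everywhere once $J$ is large.

Let $\tilde v,\tilde w$ be the $\tilde g$--unit vectors in the directions $v,w$. We have $2g(\nabla_v\xi_M,w)=d\xi_M^\flat(v,w)$, and $\xi_M^\flat$ vanishes on $v$ and $w$. Hence $\tilde g(\tilde\nabla_{\tilde v}\xi_M,\tilde w)=g(\nabla_v\xi_M,w)$, and
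\[
\tilde z_\eps(\tilde v,\tilde w)=e^{2\eta\Psi_J}z_{\eps\exp(\eta\Psi_J)}(v,w).
\]
For $\eps_0=e^{-C_0}/J$, the left side of the inequality in Part 3 is therefore at least $e^{2\eta\Psi_J}(D_J-C_1\eta)$. By \eqref{eta} this exceeds $-k'$.
\end{proof}

\section{Cheeger Deformations}\label{cheeger}

The Cheeger deformation $g_\eps$ of $g$ along $L$ is the metric for which
\[
q:(L\times M,\eps^2g_{\mathrm{bi}}+g)\longrightarrow(M,g_\eps),\qquad q(a,x)=ax,
\]
is a Riemannian submersion \cite{Cheeg}. At $(1,x)$ the vertical vectors are the $(-\xi,\xi_M)$, and the horizontal vectors are the
\[
\hat v=(\eps^{-2}K^*v,v),\qquad v\in T_xM .
\]
Put $\bar v=dq(\hat v)$ and $y(v)=\eps^{-1}K^*v$. Then
\[
g_\eps(\bar v,\bar w)=g(v,w)+\langle y(v),y(w)\rangle,\qquad g_\eps(\bar v,\cdot)=g(v,\cdot).
\]
It follows that the dual metrics satisfy
\begin{equation}\label{dual}
g_\eps^{-1}=g^{-1}+\eps^{-2}\sum_a(\xi_a)_M\otimes(\xi_a)_M ,
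\end{equation}
where $\{\xi_a\}$ is an orthonormal basis of $\fl$. The metric $g_\eps$ is $G$--invariant, it induces the same metric on $X_L$ as $g$, and its $L$--orbits have diameter $O(\eps)$.

Let $N\subset L$ be a torus in the center of $G$, possibly trivial. We write $\Ric^N_\eps$ for the Ricci tensor of $(M_L,g_\eps)/N$. The vector $\bar v$ is $g_\eps$--normal to the $N$--orbit exactly when $K^*v\perp\mathfrak n$. For $x\in M_L$, the space of these $\bar v$ has a $g_\eps$--orthonormal basis
\[
\bar e_1,\dots,\bar e_m,\bar w_1,\dots,\bar w_d ,
\]
where $\{e_i\}$ is any given orthonormal basis of $\HH_x$. The $w_j$ are tangent to the $L$--orbit and satisfy $|w_j|\leq1$.

\begin{proposition}\label{ricci}
If $x\in M_L$, $v\in T_xM$ and $K^*v\perp\mathfrak n$, then
\begin{align*}
\Ric^N_\eps(\bar v,\bar v)\geq{}&\sum_i\big(\curv(v,e_i)+z_\eps(e_i,v)\big)\\
&+\sum_j\Big(\curv(v,w_j)+\frac1{4\eps^2}\big|[y(v),y(w_j)]\big|^2\Big).
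\end{align*}
\end{proposition}

\begin{proof}
In the product, $\curv(\hat v,\hat w)=\curv(v,w)+\frac1{4\eps^2}|[y(v),y(w)]|^2$. Since $\hat e_i=(0,e_i)$, the inner product of the O'Neill tensor $A_{\hat e_i}\hat v$ of $q$ with $(-\xi,\xi_M)$ is $-g(\nabla_{e_i}\xi_M,v)$. Thus $3|A_{\hat e_i}\hat v|^2=z_\eps(e_i,v)$. Apply O'Neill's formula to $q$ and then to the quotient by $N$, and discard the remaining O'Neill terms, which are non-negative.
\end{proof}

The next corollary is the analog of Theorems 6.1 and 7.4 of \cite{SW}.

\begin{corollary}\label{near}
Suppose that $g$ itself satisfies Parts 2 and 3 of Theorem \ref{prepare}, for some $k'>0$.
\begin{enumerate}
\item For every $\eps>0$, $\Ric^N_\eps$ has a positive lower bound over $\Omega\cap M_L$.
\item $\sec_{g_\eps}>-k'$ for all small $\eps$. Consequently $k(g_\eps,N)\leq k'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Over $\Omega\cap M_L$, Proposition \ref{ricci} gives
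\[
\Ric^N_\eps(\bar v,\bar v)\geq|v|^2\geq(1+C\eps^{-2})^{-1}g_\eps(\bar v,\bar v).
\]

For Part 2, let $g^\circ=g_{\eps_0}$. On orthonormal $v,w\in\HH_p$ its curvature is $\curv(v,w)+z_{\eps_0}(v,w)>-k'$. By \eqref{dual}, $g_\eps$ is the Cheeger deformation of $g^\circ$ with parameter $\eps'=(\eps^{-2}-\eps_0^{-2})^{-1/2}$. So each sectional curvature of $g_\eps$ is at least $\curv_{g^\circ}(v,w)$ for some $v,w$ that satisfy $|v|,|w|\leq1$ and $|K^*v|,|K^*w|\leq\eps'$ with respect to $g^\circ$. If Part 2 failed along a sequence $\eps\to0$, a limit would give $v,w\in\HH_p$ of length at most $1$ with $\curv_{g^\circ}(v,w)\leq-k'$. This is impossible.
\end{proof}

\section{Torus Actions Near the Singular Orbits}\label{singular}

In this section and the next, $L=T$ is a non-trivial torus in the center of $G$, the pair $(g,T)$ is positive, and $g$ satisfies Part 2 of Theorem \ref{prepare}. We abbreviate $X=X_T$ and $S=S_T$, and set $r=\dist(S,\cdot)$. If $S$ is empty, we set $r\equiv1$. The operators $\Delta$ and $d^*$ are those of $X$ unless we say otherwise.

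Only finitely many isotropy algebras $\ft_p$ occur. Fix a subtorus $T'\subset T$ of codimension one and a unit vector $\lambda\in\ft$ perpendicular to $\ft'$, and assume that
\begin{equation}\label{generic}
\ft'\text{ contains no non-zero isotropy algebra }\ft_p .
\end{equation}
On $M_T$ the map $h$ is invertible, and $\Theta=h^{-1}K^*$ is a connection form with kernel $\HH$. Put
\[
\theta=\langle\lambda,\Theta\rangle,\qquad F=d\theta .
\]
Then $F$ is a $G$--invariant $2$--form on $X$, and $|\theta|^2=\langle h^{-1}\lambda,\lambda\rangle$. We use the norm $|F|^2=\sum_{i<j}F(e_i,e_j)^2$. For a covector $\beta$ on $X$ we also use the norm dual to the Ricci tensor,
\[
|\beta|_*=\max\{\beta(b):\Ric_X(b,b)=1\}\leq C|\beta| .
\]
For a compactly supported $1$--form $a$ on $X$, let $F_a=F+da$ and
\begin{equation}\label{Sigma}
\Sigma_a=\tfrac12|F_a|^2+\tfrac12\Delta|\theta|^2-\tfrac14|d^*F_a|_*^2 .
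\end{equation}
We first explain how $\Sigma_a$ arises, and then estimate it near $S$.

\subsection{The Ricci Tensor of a Short Circle Fibration}

On $M_T$ we have $g_\eps=g_X+\langle h_\eps\Theta,\Theta\rangle$, where $h_\eps^{-1}=h^{-1}+\eps^{-2}$. Let the $1$--form $a$ and the function $u$ on $X$ be smooth, $G$--invariant and compactly supported. Define
\begin{equation}\label{metric}
g_{\eps,a,u}=g_X+e^{2\eps^2u}\big\langle h_\eps(\Theta+a\lambda),\Theta+a\lambda\big\rangle .
\end{equation}
This agrees with $g_\eps$ near $S$, so it is a smooth $G$--invariant metric on all of $M$. On $M_T/T'$ it induces the metric
\begin{equation}\label{KK}
g_X+f^2(\theta+a)^2,\qquad f=\eps\,e^{\eps^2u}\big(1+\eps^2|\theta|^2\big)^{-1/2}.
\end{equation}
Let $U$ be the unit vertical field of $M_T/T'\to X$ with $\theta(U)>0$. We identify a vector $b$ on $X$ with its horizontal lift.

\begin{lemma}\label{limit}
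As $\eps\to0$, the Ricci tensor of \eqref{KK} satisfies
\[
\Ric\big(\tau\eps^{-1}U+b,\tau\eps^{-1}U+b\big)\longrightarrow\mathcal Q_{a,u}(\tau,b),
\]
as a quadratic form in $(\tau,b)$, uniformly over compact subsets of $X$. Here
\[
\mathcal Q_{a,u}(\tau,b)=\tau^2\big(\tfrac12|F_a|^2+\tfrac12\Delta|\theta|^2-\Delta u\big)+\tau\,d^*F_a(b)+\Ric_X(b,b).
\]
We have $\min_b\mathcal Q_{a,u}(1,b)=\Sigma_a-\Delta u$, so $\mathcal Q_{a,u}$ is positive definite exactly where $\Delta u<\Sigma_a$. Over a compact subset of $X$, the sectional curvatures of \eqref{KK} are at least $-k(g,T)-O(\eps)$.
\end{lemma}

\begin{proof}
For a metric of the form \eqref{KK}, the submersion formulas \cite[Chapter 9]{Bes} are
\begin{align*}
\Ric(U,U)&=-f^{-1}\Delta f+\tfrac12f^2|F_a|^2,\\
\Ric(U,b)&=\tfrac12f^{-2}d^*(f^3F_a)(b),\\
\Ric(b,b)&=\Ric_X(b,b)-f^{-1}\Hess f(b,b)-\tfrac12f^2|\iota_bF_a|^2 .
\end{align*}
On compact sets, $\log(f/\eps)=\eps^2(u-\frac12|\theta|^2)+O(\eps^4)$ in $C^2$. This gives the limit, and completing the square gives the minimum. In an adapted orthonormal frame, the curvature tensor of \eqref{KK} differs from that of $X\times\mathbb R$ by at most
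\[
C\big(f^2|F_a|^2+f|\nabla F_a|+|df||F_a|+f^{-1}|\Hess f|\big)=O(\eps).\qedhere
\]
\end{proof}

\subsection{Growth Estimates}

\begin{proposition}\label{lower}
There is a $c>0$ such that $\Sigma_0\geq cr^{-4}$ outside a compact subset of $X$.
\end{proposition}

\begin{proof}
We may assume that $S\neq\emptyset$. Let $x\in\Omega\cap M_T$, and let $\gamma:[0,r]\to M$ be a shortest unit speed geodesic from $S$ to $x$. Extend $e_1=\gamma'(r)$ to an orthonormal basis of $\HH_x$.

Take $a=0$, $u=0$ and $b\in\HH_x$. Since $K^*\theta^\sharp=\lambda$, we may apply Proposition \ref{ricci} with $N=T'$, $d=1$ and $w_1=f\theta^\sharp$. The vector $\bar w_1$ projects to $U$. So for $v_\eps=\eps^{-1}f\theta^\sharp+b$, the vector $\bar v_\eps$ projects to $\eps^{-1}U+b$. As $\eps\to0$ we have $w_1\to0$ and $v_\eps\to v=\theta^\sharp+b$. Lemma \ref{limit} and Part 2 of Theorem \ref{prepare} now give
\begin{equation}\label{Qlower}
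\mathcal Q_{0,0}(1,b)\geq|v|^2+z_0(e_1,v).
\end{equation}

By \eqref{generic} there is a $\zeta\in\ft_{\gamma(0)}$ with $\langle\lambda,\zeta\rangle=1$. It can be taken from a finite set that does not depend on $x$. The field $Y(t)=\zeta_M(\gamma(t))$ vanishes at $t=0$, so Taylor's Theorem gives
\[
|Y(r)|\leq Cr,\qquad |Y(r)-rY'(r)|\leq Cr^2 .
\]
By the definition of $z_0$, $|g(Y'(r),v)|\leq|Y(r)|\,z_0(e_1,v)^{1/2}$. Since $K^*v=\lambda$, we get
\[
1=g(Y(r),v)\leq r|g(Y'(r),v)|+Cr^2|v|\leq Cr^2\big(z_0(e_1,v)^{1/2}+|v|\big).
\]
With \eqref{Qlower}, this shows that $\mathcal Q_{0,0}(1,b)\geq cr^{-4}$, where $c$ is independent of $x$ and $b$. Now minimize over $b$.
\end{proof}

For the bounds in the other direction we need to know how quickly action fields can vanish.

\begin{lemma}\label{linear}
There is a $c>0$ with $|\xi_M|\geq c\,r|\xi|$ on $M$ for all $\xi\in\ft$.
\end{lemma}

\begin{proof}
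By compactness it is enough to work near a point $p\in S$. Write $\xi=\xi'+\xi''\in\ft_p^\perp\oplus\ft_p$. In the chart $(\tau,v)\mapsto\exp(\tau)\exp_p(v)$, defined near $0\in\ft_p^\perp\oplus\HH_p$, the field $\xi_M$ is $(\xi',\xi''\cdot v)$. Split $\HH_p$ into a trivial summand and complex lines with non-zero weights $\alpha_j\in\ft_p^*$, and let $v_j$ be the components of $v$ in these lines. Then
\[
|\xi_M|\geq c\Big(|\xi'|+\sum_j|\alpha_j(\xi'')||v_j|\Big).
\]
As $r$ is bounded, it remains to bound $r|\xi''|$, and we may assume that $\xi''\neq0$.

There is a $c_1>0$ such that every set of weights that spans $\ft_p^*$ contains one with $|\alpha_j(\xi'')|\geq c_1|\xi''|$. Let $I$ be the set of indices for which this inequality holds. The weights with $j\notin I$ do not span, so they annihilate a common non-zero vector of $\ft_p$. Replacing $v_j$ by $0$ for all $j\in I$ therefore gives a point of $S$. Hence $r\leq C\sum_{j\in I}|v_j|$, and $r|\xi''|\leq C|\xi_M|$.
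\end{proof}

\begin{proposition}\label{upper}
On $X$ we have
\[
|\theta|\leq Cr^{-1},\qquad |F|^2+\big|\Delta|\theta|^2\big|+|d^*F|_*^2\leq Cr^{-4},
\]
and $|\iota_eF|_*\leq Cr^{-1}|e|$ for every tangent vector $e$.
\end{proposition}

\begin{proof}
Lemma \ref{linear} says that $\|h^{-1/2}\|\leq Cr^{-1}$. Fix $x\in M_T$ and put $\xi=h_x^{-1}\lambda$. Then $|\xi|\leq Cr^{-2}$ and $|\xi_M(x)|=|\theta|\leq Cr^{-1}$. For $e,b\in\HH_x$,
\begin{equation}\label{Fformula}
F(e,b)=2g(\nabla_e\xi_M,b),
\end{equation}
so $|F|\leq Cr^{-2}$.

Along a unit speed geodesic through $x$, the second derivative of $|\theta|^2=\langle h^{-1}\lambda,\lambda\rangle$ at $x$ is
\[
-\langle h''\xi,\xi\rangle+2\big|h^{-1/2}(K')^*K\xi+h^{-1/2}K^*K'\xi\big|^2 .
\]
The derivatives $h''$ and $K'$ are uniformly bounded, and $\|h^{-1/2}K^*\|=1$. So this expression is $O(r^{-4})$, and so is $\Delta|\theta|^2$.

Outside a compact set we have $\Sigma_0>0$ by Proposition \ref{lower}, and so $|d^*F|_*^2\leq2|F|^2+2\Delta|\theta|^2\leq Cr^{-4}$. On a compact set the bound follows from continuity.

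Finally, let $e$ be a unit vector. By \eqref{oneill} and positivity,
\[
z_0(e,b)\leq\Ric_X(b,b)+C|b|^2\leq C\Ric_X(b,b).
\]
So \eqref{Fformula} gives $F(e,b)^2\leq\frac43|\theta|^2z_0(e,b)\leq Cr^{-2}\Ric_X(b,b)$.
\end{proof}

\section{Choosing the Connection and the Fiber Length}\label{analysis}

The topology of $M$ enters in this section. If $\alpha$ is a closed $G$--invariant $1$--form on $M$, then $\alpha(\xi_M)$ is constant, by Cartan's formula. Define
\[
\ft_0=\{\xi\in\ft:\alpha(\xi_M)=0\text{ for all closed $G$--invariant $1$--forms }\alpha\}.
\]
We keep the assumptions of Section \ref{singular}.

\begin{theorem}\label{solve}
If $\ft_0\not\subset\ft'$, then there are smooth, $G$--invariant, compactly supported $a$ and $u$ such that $\Delta u<\Sigma_a$ on $X$.
\end{theorem}

We will use $G$--invariant cutoff functions $\chi_\rho:M\to[0,1]$ that vanish on $\{r\leq\rho\}$, equal $1$ on $\{r\geq4\rho\}$, and satisfy $|d\chi_\rho|\leq C\rho^{-1}$ and $|\Hess\chi_\rho|\leq C\rho^{-2}$. For small $\rho$ they are obtained by mollifying the characteristic function of $\{r\geq 5\rho/2\}$ on $M$ at scale $\rho$, and then averaging over $G$. On $X$ they have compact support,
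\begin{equation}\label{cutoff}
|d\chi_\rho|^2+|\Delta\chi_\rho|\leq Cr^{-2},
\end{equation}
and $\chi_\rho\equiv1$ on any given compact set once $\rho$ is small. Integrals over $X$ refer to its Riemannian volume.

\subsection{The Fiber Length}

\begin{proposition}\label{poisson}
Let $\Sigma$ be a continuous function on $X$ with $\Sigma\geq cr^{-2}$ outside a compact set and $\int_X\Sigma\in(0,\infty]$. Then some $u\in C_c^\infty(X)$ satisfies $\Delta u<\Sigma$.
\end{proposition}

\begin{proof}
Let $E$ be the Banach space of continuous functions $w$ for which $r^2w$ vanishes at infinity in $X$, with norm $\sup r^2|w|$. The set $\mathcal C=\{w\in E:w<\Sigma\}$ is convex. It is open, because $\inf r^2(\Sigma-w)>0$ for each $w\in\mathcal C$. If we choose first $\rho$ and then $s>0$ small enough, the function $w_0=\chi_\rho(\Sigma-s)$ lies in $\mathcal C$ and has positive integral.

Suppose that $\mathcal C$ does not meet the subspace $\Delta C_c^\infty(X)$. By the Hahn--Banach Theorem, some continuous functional $\ell$ vanishes on this subspace and is negative on $\mathcal C$. Subtracting a non-negative element of $E$ preserves $\mathcal C$, so $\ell$ is a positive functional. It is thus given by a non-zero Radon measure $\nu\geq0$ with $\int r^{-2}d\nu<\infty$. By Weyl's Lemma, $\nu$ has a smooth harmonic density $\varphi\geq0$.

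The function $w=\sqrt{1+\varphi^2}-1$ satisfies $0\leq w\leq\varphi$ and $\Delta w=(1+\varphi^2)^{-3/2}|d\varphi|^2$. By \eqref{cutoff} and dominated convergence,
\[
\int_X\chi_\rho\Delta w=\int_Xw\,\Delta\chi_\rho\longrightarrow0\qquad\text{as }\rho\to0 .
\]
Hence $\varphi$ is a positive constant. But then $\ell(w_0)>0$, a contradiction.
\end{proof}

\subsection{The Connection}

In the next two lemmas, $a$ ranges over the smooth, compactly supported $1$--forms on $X$. We write $\|\cdot\|$ for the $L^2$--norm on $X$, and $\|\beta\|_*^2=\int_X|\beta|_*^2$. If $r^{-4}$ is integrable, then $X$ has finite volume, and $\|F_a\|$ and $\|d^*F_a\|_*$ are finite by Proposition \ref{upper}.

\begin{lemma}\label{harmonic}
If $\int_Xr^{-4}<\infty$, then $\inf_a\|d^*F_a\|_*=0$. The same is true if $a$ is required to be $G$--invariant.
\end{lemma}

\begin{proof}
We first show that the forms $(d^*d+dd^*)a$ are dense in $L^2$. An $L^2$--form $\beta$ orthogonal to all of them is smooth and satisfies $(d^*d+dd^*)\beta=0$. Put $w=\sqrt{1+|\beta|^2}\in L^2$. Since $|dw|\leq|\nabla\beta|$, Bochner's formula gives
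\[
w\Delta w=|\nabla\beta|^2+\Ric_X(\beta^\sharp,\beta^\sharp)-|dw|^2\geq c|\beta|^2 .
\]
By \eqref{cutoff} and dominated convergence, $\|\Delta\chi_\rho\|\to0$. Therefore
\[
c\int_X\chi_\rho\frac{|\beta|^2}{w}\leq\int_Xw\,\Delta\chi_\rho\leq\|w\|\,\|\Delta\chi_\rho\|\longrightarrow0 .
\]
So $\beta=0$, and density follows.

Let $\omega$ be a smooth, compactly supported $2$--form. The forms $d^*(\omega+da)$ and $dd^*a$ are $L^2$--orthogonal. Hence
\[
\|d^*(\omega+da)\|_*\leq C\|d^*(\omega+da)\|\leq C\|d^*\omega+(d^*d+dd^*)a\| ,
\]
and we can choose $a$ to make the right side arbitrarily small.

It remains to approximate $d^*F$ by forms $d^*\omega$. We have
\[
d^*F-d^*(\chi_\rho F)=(1-\chi_\rho)d^*F+\iota_{\nabla\chi_\rho}F .
\]
By Proposition \ref{upper} and \eqref{cutoff}, the pointwise norm $|\cdot|_*$ of the right side is at most $Cr^{-2}$. It tends to $0$ at each point, so the norm $\|\cdot\|_*$ tends to $0$ as well. This proves the first statement. The second follows by averaging $a$ over $G$, since $F$ and $\|\cdot\|_*$ are $G$--invariant.
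\end{proof}

\begin{lemma}\label{nonzero}
If $\int_Xr^{-4}<\infty$ and $\ft_0\not\subset\ft'$, then $\inf_a\|F_a\|>0$.
\end{lemma}

\begin{proof}
The volumes of the $T$--orbits are bounded, so $\int_Mr^{-4}<\infty$. The set $S$ is a finite union of closed submanifolds, namely components of fixed point sets of subtori. Integrability forces each of them to have codimension greater than $4$. By transversality, restriction from $H^1(M;\mathbb R)$ to $H^1(M_T;\mathbb R)$ is an isomorphism. As $G$ is connected, every closed $1$--form on $M_T$ can thus be written as $\alpha+dw$, with $\alpha$ a closed $G$--invariant form on $M$.

Choose $\xi\in\ft_0$ with $\langle\lambda,\xi\rangle=1$, and a $T$--invariant $\varphi\in C_c^\infty(M_T)$ with $\int_M\varphi=1$. The field $\varphi\xi_M$ is divergence free, and $\alpha(\xi_M)=0$. So the compactly supported, coclosed form $\varphi\xi_M^\flat$ is $L^2(M)$--orthogonal to every closed $1$--form on $M_T$. By Poincar\'e duality, twisted by the orientation bundle if necessary, $\varphi\xi_M^\flat=d_M^*\sigma$ for a compactly supported $2$--form $\sigma$ on $M_T$. For every $a$,
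\[
\int_Mg(F_a,\sigma)=\int_M\varphi\,(\theta+a)(\xi_M)=1 .
\]
By the Cauchy--Schwarz inequality the left side is at most $C\|F_a\|$, with $C$ independent of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solve}]
We first find a $G$--invariant $a$ with $\int_X\Sigma_a\in(0,\infty]$. If $\int_Xr^{-4}=\infty$, then $a=0$ works, by Proposition \ref{lower}.

Suppose that $\int_Xr^{-4}<\infty$. By Proposition \ref{upper}, every term in \eqref{Sigma} is integrable. By the same proposition and \eqref{cutoff},
\[
\int_X\Delta|\theta|^2=\lim_{\rho\to0}\int_X|\theta|^2\Delta\chi_\rho=0 .
\]
Therefore
\[
\int_X\Sigma_a=\tfrac12\|F_a\|^2-\tfrac14\|d^*F_a\|_*^2 .
\]
By Lemmas \ref{harmonic} and \ref{nonzero}, this is positive for some $G$--invariant $a$.

In both cases $\Sigma_a=\Sigma_0\geq cr^{-2}$ outside a compact set. Proposition \ref{poisson} provides $u$ with $\Delta u<\Sigma_a$. Since $\Sigma_a$ is $G$--invariant, we may average $u$ over $G$.
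\end{proof}

\section{Lifting Positive Ricci Curvature}\label{lifting}

We now assemble the two kinds of lifting step. The first removes the semisimple part of $G$. Away from the singular orbits it rests on the argument of Nash \cite{N}, as does \cite[Section 6]{SW}.

\begin{theorem}[\textbf{Step 1}]\label{step1}
Let $(g,G)$ be positive, and let $T$ be the identity component of the center of $G$. For every $\delta>0$, the pair $(g,G)$ has a positive $\delta$--approximation $(g',T)$.
\end{theorem}

\begin{proof}
We may assume that $G\neq T$. Apply Theorem \ref{prepare} with $L=G$ and $\delta/2$, and call the resulting metric $g$ again. Let $g_\eps$ be its Cheeger deformation along $G$. By Part 2 of Corollary \ref{near} and the bound on the diameters of the orbits, $(g_\eps,T)$ is a $\delta$--approximation of the original pair for small $\eps$.

Let $\Ric_{X_G}\geq c$. By Part 1 of Corollary \ref{near} and the density of $M_G$, it suffices to show that $\Ric^T_\eps\geq c/2$ over the compact set $M\setminus\Omega\subset M_G$ when $\eps$ is small.

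If this fails, there are sequences $\eps\to0$, $x_\eps\in M\setminus\Omega$ and $v_\eps\in T_{x_\eps}M$ with
\[
K^*v_\eps\perp\ft,\qquad|v_\eps|^2+|y(v_\eps)|^2=1,\qquad\Ric^T_\eps(\bar v_\eps,\bar v_\eps)<c/2 .
\]
The subspace $\mathfrak p_x=(\mathfrak g_x+\ft)^\perp$ depends continuously on $x\in M_G$, and its dimension is the number $d$ of vectors $w_j$ in Proposition \ref{ricci}. On $M\setminus\Omega$, vectors $w$ tangent to the orbits satisfy $|w|\leq C|K^*w|$, so $|w_j|\leq C\eps$. After passing to a subsequence, we have
\[
x_\eps\to x,\qquad v_\eps\to v\in\HH_x,\qquad y(v_\eps)\to y\in\mathfrak p_x ,
\]
the $e_i$ converge to an orthonormal basis of $\HH_x$, and the $y(w_j)$ converge to an orthonormal basis of $\mathfrak p_x$.

All terms in Proposition \ref{ricci} are bounded below, so the bracket terms stay bounded. Hence $[y,\mathfrak p_x]=0$. Since $\mathfrak k=\mathfrak g_x+\ft$ is a subalgebra, $[y,\mathfrak k]\subset\mathfrak p_x$. On the other hand, $\langle[y,\mathfrak k],\mathfrak p_x\rangle=\langle\mathfrak k,[y,\mathfrak p_x]\rangle=0$. So $y$ is central, and $y\in\ft\cap\mathfrak p_x=0$.

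Thus $|v|=1$. Proposition \ref{ricci} and \eqref{oneill} now give
\[
\liminf\Ric^T_\eps(\bar v_\eps,\bar v_\eps)\geq\sum_i\big(\curv(v,e_i)+z_0(e_i,v)\big)=\Ric_{X_G}(v,v)\geq c,
\]
which is a contradiction.
\end{proof}

\begin{theorem}[\textbf{Step 2}]\label{step2}
Let $T$ be a torus in the center of $G$ with $\ft_0\neq0$, and let $(g,T)$ be positive. There is a subtorus $T'\subset T$ of codimension one such that, for every $\delta>0$, the pair $(g,T)$ has a positive $\delta$--approximation $(g',T')$.
\end{theorem}

\begin{proof}
The Lie algebras of codimension one subtori are dense among the hyperplanes of $\ft$. We can therefore choose $T'$ so that \eqref{generic} holds and $\ft_0\not\subset\ft'$. Apply Theorem \ref{prepare} with $L=T$ and $\delta/2$, and call the resulting metric $g$ again. Take $a$ and $u$ from Theorem \ref{solve}, and let $g'=g_{\eps,a,u}$ as in \eqref{metric}. Let $D\subset X_T$ be a compact set that contains the supports of $a$ and $u$ and the image of $M\setminus\Omega$.

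The form $\mathcal Q_{a,u}$ is positive definite. By Lemma \ref{limit}, for small $\eps$ the Ricci curvature of $(M_T,g')/T'$ is positive over $D$, and its sectional curvature is at least $-k'-O(\eps)$ there. Over the complement of $D$ we have $g'=g_\eps$. There Corollary \ref{near} gives a positive lower bound for the Ricci curvature and the lower bound $-k'$ for the sectional curvature. Since $M_T/T'$ is dense in $X_{T'}$, the pair $(g',T')$ is positive and $k(g',T')\leq k'+O(\eps)$.

Finally, $g'$ and $g$ induce the same metric on $M/T$, and the $T$--orbits of $g'$ have diameter $O(\eps)$. So $(g',T')$ is a $\delta$--approximation of the original pair for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\delta'=\delta/(\dim G+3)$. Apply Theorem \ref{spread}, then Theorem \ref{step1}, and then Theorem \ref{step2} as many times as possible, always with $\delta'$. This yields a positive $(\delta-\delta')$--approximation $(g_1,T)$ of $(g,G)$, where $T$ is a torus in the center of $G$, possibly trivial, with $\ft_0=0$.

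Because $\ft_0=0$, every linear functional on $\ft$ has the form $\xi\mapsto\alpha(\xi_M)$ for a closed $G$--invariant $1$--form $\alpha$. So there is a closed, $G$--invariant, $\ft$--valued $1$--form $\Theta_0$ on $M$ with $\Theta_0(\xi_M)=\xi$ for all $\xi\in\ft$. In particular, $T$ acts locally freely on $M$. Let $g_X$ be the metric that $g_1$ induces on $X_T=M/T$, and put
\[
g'=g_X+\eps^2\langle\Theta_0,\Theta_0\rangle .
\]
This metric is $G$--invariant. As $\Theta_0$ is locally exact, $g'$ is locally the product of a chart of $X_T$ with a flat factor of dimension $\dim T$. This gives Part 2, and Part 3 holds for small $\eps$.

It also shows that $\Ric_{g'}\geq0$, with kernel the parallel distribution tangent to the $T$--orbits. The components of $\Theta_0$ are parallel, so $b_1(M)\geq\dim T$. By Bochner's Theorem, every harmonic $1$--form is parallel and dual to a field in the kernel of $\Ric_{g'}$. Hence $b_1(M)=\dim T$, which completes the proof of Part 1.
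\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{both}]
If $\pi_1(M)$ is finite, then $b_1(M)=0$. Theorem \ref{general}, with $k=k(g,G)$, then gives an invariant metric of positive Ricci curvature. The converse is Myers' Theorem. For Theorem \ref{both}, apply Theorem \ref{general} to $g_{2\alpha}$ with $k=\delta=1/(2\alpha)$.
\end{proof}

\section{Examples}\label{examples}

We close with two situations in which the hypotheses are easy to check. We make no claim that they produce new diffeomorphism types of Ricci positive manifolds.

\begin{corollary}\label{fixedpoint}
Let $(M,g)$ and $G$ be as in Theorem \ref{main}. If the identity component of the center of $G$ has a fixed point, then $M$ has a $G$--invariant metric of positive Ricci curvature.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{general} produces a central torus of dimension $b_1(M)$ that acts locally freely. It has a fixed point, so $b_1(M)=0$.
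\end{proof}

When $G$ is a non-trivial torus, these actions are not free and their principal orbits have infinite fundamental group. So neither \cite{GPT} nor \cite{SW} applies to them.

The second situation uses the transfer of quotient metrics from \cite[Section 8]{SW}. Call two $G$--manifolds \emph{locally isomorphic} if their orbit spaces are identified and are covered by open sets over which there are equivariant diffeomorphisms inducing the identity. For instance, a $T$--manifold can be reglued by any \v Cech cocycle of smooth, invariant, $T$--valued functions, and the result is locally isomorphic to it.

\begin{corollary}
Let $M_1$ and $M_2$ be closed, connected, locally isomorphic $G$--manifolds of cohomogeneity at least two. Suppose that $M_1$ has an invariant metric whose sectional curvatures are non-negative everywhere and positive at some point. If $\pi_1(M_2)$ is finite, then $M_2$ has invariant metrics as in the conclusion of Theorem \ref{both}.
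\end{corollary}

\begin{proof}
Pull the metric of $M_1$ back by the local diffeomorphisms, and combine the dual metrics with an invariant partition of unity. At a principal point these dual metrics agree on the covectors that annihilate the orbit. The resulting metric on $M_2$ therefore has the same quotient as $M_1$. By \eqref{oneill}, the principal part of this quotient is non-negatively curved and somewhere positively curved. Apply Theorem \ref{both} to the constant sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB1} L. B\'erard-Bergery, \emph{Certains fibr\'es \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris \textbf{286} (1978), 929--931.

\bibitem{BB2} L. B\'erard-Bergery, \emph{Scalar curvature and isometry group}, Spectra of Riemannian Manifolds, Kaigai Publications, Tokyo, 1983, 9--28.

\bibitem{Ber} V. N. Berestovskii, \emph{Homogeneous Riemannian manifolds of positive Ricci curvature}, Mat. Zametki \textbf{58} (1995), 334--340.

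\bibitem{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{Bred} G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CSS} L. F. Cavenaghi, R. J. M. e Silva and L. D. Speran\c{c}a, \emph{Positive Ricci curvature through Cheeger deformations}, arXiv:1810.09725.

\bibitem{Cheeg} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Diff. Geom. \textbf{8} (1973), 623--628.

\bibitem{Ehr} P. Ehrlich, \emph{Metric deformations of curvature. I. Local convex deformations}, Geom. Dedicata \textbf{5} (1976), 1--23.

\bibitem{GPT} P. Gilkey, J. H. Park and W. Tuschmann, \emph{Invariant metrics of positive Ricci curvature on principal bundles}, Math. Z. \textbf{227} (1998), 455--463.

\bibitem{Grov} K. Grove, \emph{Geometry of, and via, symmetries}, Univ. Lecture Ser. \textbf{27}, Amer. Math. Soc., Providence, RI, 2002.

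\bibitem{GZ} K. Grove and W. Ziller, \emph{Cohomogeneity one manifolds with positive Ricci curvature}, Invent. Math. \textbf{149} (2002), 619--646.

\bibitem{MRS} D. Maximo, P. Reiser and D. Semola, \emph{Ricci curvature and minimal hypersurfaces with large Betti numbers}, arXiv:2507.17305.

\bibitem{Mut} M. M\"uter, \emph{Kr\"ummungserh\"ohende Deformationen mittels Gruppenaktionen}, Ph.D. thesis, M\"unster, 1987.

\bibitem{N} J. C. Nash, \emph{Positive Ricci curvature on fibre bundles}, J. Diff. Geom. \textbf{14} (1979), 241--254.

\bibitem{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{ST} L. Schwachh\"ofer and W. Tuschmann, \emph{Metrics of positive Ricci curvature on quotient spaces}, Math. Ann. \textbf{330} (2004), 59--91.

\bibitem{SW} C. Searle and F. Wilhelm, \emph{How to lift positive Ricci curvature}, Geom. Topol. \textbf{19} (2015), 1409--1475. Numbering as in arXiv:1311.1809.

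\end{thebibliography}

\end{document}
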